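# Convex subsets of spherical buildings need not lie in a hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner and Leeb asked whether a convex subset of a spherical building is either a building or has circumradius at most π/2. We show that the answer is no. Every thick irreducible spherical building of rank at least three contains a closed convex subset of dimension two whose diameter is less than π and whose circumradius is greater than π/2. No lower dimension is possible. In contrast, we prove that the dichotomy holds for all convex subcomplexes in types $B_n=C_n$ and $D_n$, and for top-dimensional convex subcomplexes in types $E_6,E_7,E_8$.

## 1. Introduction

Let $B$ be a spherical building with its CAT(1) metric of diameter $\pi$. A subset $C$ is *convex* if it contains every geodesic of length less than $\pi$ with endpoints in $C$. Its *circumradius* is
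$$\operatorname{rad}C=\inf_{x\in C}\ \sup_{y\in C}d(x,y).$$
A closed convex subset is a *subbuilding* if each of its points has an antipode in it. See [BL2] for equivalent conditions.

A convex subset that is isometric to a subset of a sphere lies in an apartment [KL1, Proposition 3.9.1]. Appenzeller, Hébert and Lytchak [AHL] recently proved the analogue for Euclidean buildings. Such subsets therefore obey classical convex geometry. In particular, a closed convex subset of a spherical apartment is a subsphere or has circumradius at most $\pi/2$. The basic question about general convex subsets is whether this dichotomy persists.

**Question** (Kleiner–Leeb [KL2, Question 1.5]). *If a convex subset of a spherical building does not have circumradius at most $\pi/2$, must it be a spherical building?*

### Previous results

A closed convex subset of circumradius at most $\pi/2$ has a point fixed by all its isometries [BL1]. A positive answer would therefore imply the strong form of Tits' centre conjecture (see [BMR]). That conjecture asserts that a closed convex subset is a subbuilding or contains a point fixed by its stabilizer in $\operatorname{Aut}B$. The following was known.

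- The answer is positive in dimension at most one. There, a closed convex subset that is not a subbuilding is a tree of diameter at most $\pi$.
- Balser and Lytchak [BL1] proved the fixed point statement in dimension two.
- For convex subcomplexes of thick buildings, the fixed point statement is due to Mühlherr–Tits [MT], Leeb–Ramos-Cuevas [LR] and Ramos-Cuevas [R1].
- Ramos-Cuevas [R2] answered the Question positively for convex subcomplexes in type $A_n$ and for top-dimensional convex subcomplexes in type $D_n$. He also treated large classes of fixed point sets of single isometries.

### New results

**Theorem A.** *Let $B$ be a thick spherical building of rank at least three whose Coxeter diagram has at least one edge. Then $B$ contains a closed convex subset $C$ of dimension two with*
$$\frac\pi2<\operatorname{rad}C\le\operatorname{diam}C<\pi .$$
*If $B$ is a join of at least four discrete sets, each with at least four points, then $B$ contains such a subset of dimension three.*

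*In both cases $B$ also contains a top-dimensional closed convex subset that is not a subbuilding and lies in no closed ball of radius $\pi/2$, wherever in $B$ the ball is centred.*

Thus the answer is negative already in the finite building of subspaces of $\mathbb F_2^4$. It is also negative in the Tits boundary of every symmetric space of noncompact type of rank at least three, except possibly for products of three rank-one spaces.

For subcomplexes we obtain positive answers.

**Theorem B.** *Let $C$ be a nonempty convex subcomplex of a spherical building $B$, not necessarily thick. Assume one of the following.*

1. *$B$ has type $B_n=C_n$ or $D_n$.*
2. *$B$ is simply laced and $C$ contains a chamber.*

*Then $C$ is a subbuilding or lies in a closed ball of radius $\pi/2$ centred in $C$.*

Together with the $A_n$ case in [R2], part (1) settles the Question for subcomplexes in all classical types. Part (2) is new for $E_6,E_7,E_8$, and its proof does not distinguish between types.

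We do not settle the strong centre conjecture. Our two-dimensional examples have centres, by [BL1]. They do show that the conjecture cannot be proved by bounding the circumradius, or by maximizing a nonnegative concave function (Corollary 3).

### Idea of the counterexample

The closed ball of radius $\pi/2$ about a regular point $c$ is convex, and its boundary, the *equator*, branches along walls. We perturb the ball using linear inequalities, each imposed only on certain branches. An inequality may be dropped at a wall if another one is strictly stronger there. This allows the perturbed set to cross the equator at three places whose directions, seen from $c$, are balanced.

## 2. Conventions

We use standard facts about buildings from [AB] and [KL1, §3]. Let $X$ be the Euclidean cone over $B$, with tip $0$. It is a CAT(0) space. Its *cells* are the cones over the simplices of $B$, and its apartments are Euclidean vector spaces.

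For $x,y\in X$, we compute $x+y$ and $\langle x,y\rangle$ in any apartment containing both points. The result does not depend on the apartment. A subset $C\subset B$ is convex if and only if its cone $K$ is convex in $X$, that is, closed under addition.

The function $-\langle z,\cdot\rangle$ is a nonnegative multiple of a Busemann function. Hence $\langle z,\cdot\rangle$ is concave:
$$\langle z,x+y\rangle\ge\langle z,x\rangle+\langle z,y\rangle. \tag{1}$$

In Sections 2–5, fix an apartment $\mathbb A\subset X$ and a closed chamber $\sigma\subset\mathbb A$. Let $\rho:X\to\mathbb A$ be the retraction centred at $\sigma$. It is 1-Lipschitz, and it is a linear isometry on every apartment containing $\sigma$.

We regard linear forms on $\mathbb A$ as functions on $X$ by composing with $\rho$. For $z\in\sigma$ we have $\langle z,\rho x\rangle=\langle z,x\rangle$. So a linear form given by a vector of $\sigma$ is concave on all of $X$.

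A set *positively spans* a vector space if every vector is a nonnegative combination of its elements.

**Lemma 1.** *Let $K$ be the cone over $C\subset B$, and suppose that $\rho(K)$ positively spans $\mathbb A$. Then there is $\varepsilon>0$ such that every point of $B$ has distance at least $\pi/2+\varepsilon$ from some point of $C$.*

*Proof.* The convex hull of $\rho(C)$ contains a ball about $0$, of radius $\theta>0$ say. Given $z\in B$, there is therefore $y\in C$ with $\langle\rho z,\rho y\rangle\le-\theta$. Since $\rho$ is 1-Lipschitz and preserves norms, $\langle z,y\rangle\le-\theta$. ∎

## 3. Pushing a convex set across the equator

Fix a unit vector $c$ in the interior of $\sigma$, and put
$$f=\langle c,\cdot\rangle,\qquad E=\{x\in X\setminus\{0\}:f(x)=0\}.$$

A *rule* is a pair $(U,\lambda)$, where $\lambda$ is a linear form on $\mathbb A$ and the *domain* $U\subset X\setminus\{0\}$ is an open set that is a union of open cells. For a finite set of rules, put
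$$N(x)=\max\{\lambda(x):(U,\lambda)\text{ is a rule with }x\in U\},$$
with $\max\emptyset=-\infty$. This function is positively homogeneous and lower semicontinuous.

**Proposition 2.** *Suppose that a finite set of rules and points $y_1,\dots,y_k\in E$ satisfy the following conditions.*

- **(a)** *For each rule $(U,\lambda)$ and each $x\in E\cap\partial U$, we have $\lambda(x)<N(x)$.*
- **(b)** *For $x\in E$ we have $N(x)\ge0$, with strict inequality unless $\rho x$ is a positive multiple of some $\rho y_j$.*
- **(c)** *$N(y_j)=0$ for all $j$, and each form $\lambda$ vanishes on at most one $y_j$. The vectors $\rho y_j$ positively span $c^\perp\subset\mathbb A$, and no two of them point in opposite directions.*

*Then $B$ has a top-dimensional closed convex subset $C$ with $\operatorname{diam}C<\pi$ such that $\rho(C)$ positively spans $\mathbb A$.*

*Proof.* **Step 1: uniform inequalities.** By (b) and (c), we have $N(x)+N(x')>0$ whenever $x,x'\in E$ and $\rho x=-\rho x'$.

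For each closed chamber $\tau$, record $\rho(\tau)$, and record which open faces of $\tau$ lie in which of the sets $U$ and $\partial U$. There are only finitely many possible records, and the record determines $N|_\tau$. We may therefore use compactness and lower semicontinuity on finitely many chambers and pairs of chambers. This gives $\eta\in(0,1)$ such that, for all unit vectors $x,x'\in X$ with $|f(x)|\le\eta$,
$$
\begin{aligned}
&N(x)>-\infty,\\
&N(x)\ge\lambda(x)+\eta &&\text{if $(U,\lambda)$ is a rule and }x\in\partial U,\\
&N(x)+N(x')\ge\eta &&\text{if }|\rho x+\rho x'|\le\eta .
\end{aligned}\tag{2}
$$

If a form $\lambda$ vanishes on $y_j$, subtract from it a small positive multiple of $\langle\rho y_j,\cdot\rangle$. By (c), we can arrange in this way that
$$N(y_j)<0\quad\text{for all }j.$$
If the perturbation is small, (2) still holds after halving $\eta$. From now on we use the perturbed rules.

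**Step 2: the set.** Let $\Lambda>0$ bound the norms of the forms $\lambda$. Choose $b\in(0,1)$ such that $\sigma$ contains the closed ball of radius $b$ about $c$ in $\mathbb A$. Choose $M\ge4\Lambda/(b\eta)$ so large that each form
$$g_\lambda=Mf-\lambda$$
is given by a vector of $\sigma$. Then each $g_\lambda$ is concave on $X$, and $g_\lambda(c)>0$. Define
$$K=\{x\in X:\ f(x)\ge-\eta|x|\ \text{ and }\ N(x)\le Mf(x)\}.$$
This is a closed cone. Let $C=K\cap B$.

If $x\in K\setminus\{0\}$ and $f(x)\le0$, then $x$ lies in the domain of some rule, by (2). Consequently
$$f(x)\ge-\frac\Lambda M|x|\qquad\text{for all }x\in K. \tag{3}$$

**Step 3: the diameter.** Let $x,x'\in C$, and put $\ell=|x+x'|$ and $w=\rho x+\rho x'$. For $z\in\sigma$, inequality (1) gives $\langle z,w\rangle\le|z|\ell$. Take $z=c+bw/|w|$, or $z=c$ if $w=0$. We obtain
$$f(x)+f(x')+b|w|\le2\ell .$$
Suppose that $\ell\le b\eta/4$. This inequality and (3) then give $|w|\le\eta$ and $|f(x)|\le\eta$. By (2),
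$$\eta\le N(x)+N(x')\le M\bigl(f(x)+f(x')\bigr)\le2M\ell .$$
So in all cases $\ell\ge\min\{b\eta/4,\ \eta/(2M)\}$. Hence $\operatorname{diam}C<\pi$.

**Step 4: local description.** Let $x\in K\setminus\{0\}$. By (3), $f(x)>-\eta|x|$. Moreover, $g_\lambda(x)>0$ for each rule with $x\in\partial U$. This follows from (2) if $f(x)\le\eta|x|$, and from $M\eta>\Lambda$ otherwise. Therefore:

> In a neighbourhood of $x$, the set $K$ is defined by the inequalities $g_\lambda\ge0$ for the rules whose domains contain $x$.

The same observations show that
$$K^\circ=\{x\in K\setminus\{0\}:N(x)<Mf(x)\}$$
is open in $X$. It contains every $x$ with $f(x)>\eta|x|$.

We claim that
$$x+tc\in K^\circ\qquad\text{for all }x\in K\setminus\{0\}\text{ and }t>0. \tag{4}$$
The ray $t\mapsto x+tc$ lies in an apartment containing $\sigma$. It avoids $0$ because $f(x)>-|x|$. Every $g_\lambda$ increases strictly along it. By the local description and the closedness of $K$, the ray stays in $K$. If $x+tc\in U$ and $g_\lambda(x+tc)=0$ for some rule and some $t>0$, then slightly earlier points of the ray would violate that rule. This proves (4).

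**Step 5: convexity.** Let $x,x'\in K\setminus\{0\}$, and let $S_t$ be the geodesic segment from $x+tc$ to $x'+tc$. It depends continuously on $t$ and stays within bounded distance of $tc$. Hence $S_t\subset K^\circ$ for large $t$.

Let $t_0\ge0$ be minimal such that $S_t\subset K^\circ$ for all $t>t_0$. Then $S_{t_0}\subset K$. It suffices to show that $t_0=0$.

Suppose that $t_0>0$. The endpoints of $S_{t_0}$ lie in $K^\circ$ by (4), and $0\notin S_{t_0}$ by Step 3. Let $z\in S_{t_0}\setminus K^\circ$. Then $z$ is an interior point of the segment, and $g_\lambda(z)=0$ for some rule with $z\in U$. Near $z$, the concave function $g_\lambda$ is nonnegative on the segment. It therefore vanishes on the segment near $z$.

Thus $S_{t_0}\setminus K^\circ$ is open and closed in $S_{t_0}$, so it is empty. Since $K^\circ$ is open, $S_t\subset K^\circ$ for all $t$ near $t_0$. This contradicts the choice of $t_0$. Hence $K$ is convex.

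**Step 6: spanning.** The open set $K^\circ$ contains $c$, so $C$ is top-dimensional. It also contains each $y_j$. Moving inside an apartment that contains $\sigma$ and $y_j$, we find that $\rho y_j-\varepsilon c\in\rho(K)$ for small $\varepsilon>0$. By (c), these vectors together with $c$ positively span $\mathbb A$. ∎

## 4. The example in rank three

Let $B$ be thick of rank three, with Coxeter exponent $m=m_{12}\ge3$. We construct eight rules satisfying Proposition 2.

### Coordinates

Let $\alpha_1,\alpha_2,\alpha_3$ be the inward unit normals of $\sigma$. Write $c=\sum c_i\alpha_i$; all $c_i$ are positive. Choose $c$ with $c_1\neq c_2$. After interchanging the indices 1 and 2 if necessary, we have $c_2>c_1$. Put
$$x_i=c_i\langle\alpha_i,\rho x\rangle,\qquad\text{so that}\qquad f(x)=x_1+x_2+x_3 .$$
We write points of $\mathbb A$ in these coordinates.

The reflection of $\alpha_2$ in the first wall is $\alpha_2+2\cos(\pi/m)\alpha_1$. Up to a positive factor, it gives the form
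$$\delta=x_2+(1+\kappa)x_1,\qquad \kappa=2\cos(\pi/m)\frac{c_2}{c_1}-1>0 .$$
On $E$ we have $\delta=\kappa x_1-x_3$.

Fix $s$ with $0<s<\min\{\kappa,2\}$. Let $h>1$ be close to $1$, and put $r=h^3s$.

### Branches

Suppose that $x_j<0$. The *$j$-label* of $x$ is the chamber adjacent to $\sigma$ across its $j$-th panel, in any apartment containing $\sigma$ and $x$. It is the projection of the cell of $x$ to that panel, so it is well defined. It is locally constant on $\{x_j<0\}$. By thickness, there are at least two possible $j$-labels.

Let $v$ be the vertex of $\sigma$ on the first two walls. Its link $\Gamma$ is a thick generalized $m$-gon, in which we measure distance by counting edges. If $(x_1,x_2)\ne(0,0)$, let $\bar x\in\Gamma$ be the direction at $v$ of the geodesic to $x/|x|$. This map is continuous, sends open cells into open cells, and is defined on all of $E$.

The apartment $\mathbb A$ gives a cycle $p_0,p_1,\dots,p_{2m-1}$ in $\Gamma$. Number it so that $\sigma$ gives the edge $p_{2m-1}p_0$ and $p_0$ lies on the first wall. Then $x_1<0$ exactly when $\bar x$ is an interior point of a geodesic of length $m$ that starts at $p_0$ and does not pass through $p_{2m-1}$. The first edge of this geodesic is the 1-label of $x$. Along the geodesic, $\delta$ vanishes at the end of the first edge and is negative afterwards.

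The rays of $E\cap\mathbb A$ over four of the vertices are spanned by:

| $p_1$ | $p_{m-1}$ | $p_m$ | $p_{m+1}$ |
|---|---|---|---|
| $(-1,\,1+\kappa,\,-\kappa)$ | $(-1,0,1)$ | $(0,-1,1)$ | $(1,\,-1-\kappa,\,\kappa)$ |

Choose a neighbour $u_1$ of $p_0$ different from $p_1$ and $p_{2m-1}$. There is a unique geodesic from $u_1$ to $p_m$, of length $m-1$. By thickness, $u_1$ has a neighbour $u_2\neq p_0$ that is not on this geodesic. Thus
$$\text{no geodesic of length $m$ beginning with $p_0,u_1,u_2$ ends at $p_m$.} \tag{5}$$

### The three points

We choose points with
$$\rho y_1=(1+r,-1,-r),\qquad \rho y_2=(-1,1+s,-s),\qquad \rho y_3=(-1,-1,2).$$

- Take $y_3$ in $\mathbb A$.
- Take $y_2$ in an apartment containing $\sigma$ whose cycle in $\Gamma$ contains $p_0,u_1,u_2$. Since $\delta(y_2)=s-\kappa<0$, the point $\bar y_2$ lies beyond $u_1$.
- Take $y_1$ with 2-label different from that of $y_3$, and 3-label different from that of $y_2$.

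The required apartments exist because, in a building of rank two, any path of three edges without backtracking lies in an apartment.

### The eight rules

| Domain | Definition | Form |
|---|---|---|
| $U_{23}$ | $x_2<0$, with the 2-label of $y_3$ | $\lambda_{23}=x_1-x_2$ |
| $U_{21}$ | $x_2<0$, with any other 2-label | $\lambda_{21}=x_3-rx_2$ |
| $U_{32}$ | $x_3<0$, with the 3-label of $y_2$ | $\lambda_{32}=h^2(sx_1-x_3)$ |
| $U_{31}$ | $x_3<0$, with any other 3-label | $\lambda_{31}=h(rx_2-x_3)$ |
| $U_{13}$ | $x_1<0$, with 1-label other than $p_0u_1$ | $\lambda_{13}=h(x_2-x_1)$ |
| $U_{12}$ | $x_1<0$, and the geodesic from $p_0$ to $\bar x$ passes $u_1$ and continues towards $u_2$ | $\lambda_{12}=h^5(x_3-sx_1)$ |
| $U'_{12}$ | $x_1<0$, and that geodesic passes $u_1$ and continues along another edge | $\lambda'_{12}=h^{-1}(x_3-\kappa x_1)$ |
| $U_*$ | $x\in U_{23}$, and $\bar x$ lies in the open star of a vertex opposite $p_0$ other than $p_m$ | $\lambda_*=-h^6x_2$ |

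All these domains are open and are unions of open cells. The domains $U_{13},U_{12},U'_{12}$ cover $\{x_1<0,\ \delta<0\}$. Since $s<\kappa$, they cover in particular
$$\{x\in E:\ x_1<0,\ x_3\ge sx_1\}. \tag{6}$$

### Verification of (c)

The point $y_1$ lies only in $U_{21}$ and $U_{31}$. The point $y_2$ lies only in $U_{12}$ and $U_{32}$. The point $y_3$ lies only in $U_{13}$ and $U_{23}$; it is not in $U_*$ because $\bar y_3$ is interior to the edge $p_{m-1}p_m$. In each case both forms vanish at the point, so $N(y_j)=0$.

The vectors $\rho y_j$ are pairwise linearly independent, and
$$(2+s)\rho y_1+(2+r)\rho y_2+(r+s+rs)\rho y_3=0 .$$
So they positively span the plane $c^\perp$. Each form is nonzero on this plane, so it vanishes on at most one of them.

### Verification of (b)

Let $x\in E$. Suppose first that $x_j$ is its only negative coordinate. Then $x$ lies in a domain with first index $j$; for $j=1$ this uses (6). Every form with first index $j$ is positive at $x$, so $N(x)>0$.

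Now suppose that $x_i>0$ and $x_j,x_k<0$. All forms with index $jk$ or $kj$ are positive at $x$. We may therefore assume that $x$ lies in none of their domains.

If $i=1$ or $i=3$, it follows that $x\in U_{ji}\cap U_{ki}$. The forms $\lambda_{ji}$ and $\lambda_{ki}$ are negative multiples of each other, and in $c^\perp$ they vanish only on the line through $\rho y_i$. This gives (b).

If $i=2$, then $x\in U_{32}$ and $x\notin U_{13}$. If $x_3<sx_1$, then $\lambda_{32}(x)>0$. Otherwise (6) shows that $x\in U'_{12}\cup U_{12}$. If $x\in U'_{12}$, then $\lambda'_{12}(x)>0$. If $x\in U_{12}$, we argue as before with $\lambda_{12}$ and $\lambda_{32}$.

### Verification of (a)

We first locate the boundaries of the domains in $E$.

- The first five domains $U_{ji}$ are defined by labels, so $\partial U_{ji}\subset\{x_j=0\}$.
- At a boundary point of $U_{12}$ or $U'_{12}$, the direction $\bar x$ is $u_1$ or a vertex opposite $p_0$. Thus $\rho x$ lies over $p_1$ or $p_m$.
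- At a boundary point of $U_*$, the direction $\bar x$ is a neighbour of a vertex opposite $p_0$. Thus $\rho x$ lies over $p_{m-1}$ or $p_{m+1}$.

In none of these cases is $\rho x$ a multiple of some $\rho y_j$. So $N(x)>0$ by (b), and we need only consider boundary points where the rule's own form is positive.

For each rule this leaves one ray for $\rho x$. The table lists it, together with other rules, at least one of whose domains contains $x$.

| Boundary of | $\rho x$ | Own value | Values of the other rules |
|---|---|---|---|
| $U_{21}$ | $(-1,0,1)$ | $1$ | $\lambda_{13}=h,\quad\lambda_{12}=h^5(1+s),\quad\lambda'_{12}=(1+\kappa)/h$ |
| $U_{13}$ | $(0,1,-1)$ | $h$ | $\lambda_{32}=h^2,\quad\lambda_{31}=h(1+r)$ |
| $U_{32}$ | $(1,-1,0)$ | $h^2s$ | $\lambda_{21}=h^3s,\quad\lambda_{23}=2$ |
| $U_{23}$ | $(1,0,-1)$ | $1$ | $\lambda_{31}=h,\quad\lambda_{32}=h^2(1+s)$ |
| $U_{31}$ | $(-1,1,0)$ | $h^4s$ | $\lambda_{12}=h^5s,\quad\lambda_{13}=2h,\quad\lambda'_{12}=\kappa/h$ |
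| $U_{12}$ | $(0,-1,1)$ | $h^5$ | $\lambda_*=h^6,\quad\lambda_{21}=1+r$ |
| $U'_{12}$ | $(0,-1,1)$ | $1/h$ | $\lambda_{23}=1,\quad\lambda_{21}=1+r$ |
| $U_*$ | $(1,-1-\kappa,\kappa)$ | $h^6(1+\kappa)$ | $\lambda_{23}=2+\kappa$ |

Two rows need comment. In the row for $U_{12}$, statement (5) gives $\bar x\neq p_m$. Hence $x\in U_*$ whenever $x\notin U_{21}$. In the last row, $x\in U_{23}$ because $x_2<0$ and the 2-label is locally constant.

Since $0<s<\min\{\kappa,2\}$, every value in the last column exceeds the value in the third column when $h>1$ is close enough to $1$. This proves (a). Hence Proposition 2 applies to $B$.

## 5. Joins, and the proof of Theorem A

### The join of four discrete sets

Let $X=T_1\times\dots\times T_4$, where each $T_i$ is a union of at least four rays with a common origin. The chamber $\sigma$ selects one ray in each factor. Let $x_i$ be the distance to the origin in $T_i$, counted positively on the selected ray and negatively on the others. Take $c=\frac12(1,1,1,1)$, so that $E$ is given by $\sum x_i=0$.

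Partition the negative rays of $T_i$ into three nonempty *classes*, named by the indices $l\ne i$. For $\{i,j,k,l\}=\{1,2,3,4\}$, use the rules
$$
\begin{aligned}
\varphi_{il}&=-3x_i-x_l &&\text{where $x_i$ is negative of class $l$},\\
\psi_{kl}&=\tfrac35(3x_k+x_l) &&\text{where $x_i$ and $x_j$ are both negative of class $l$}.
\end{aligned}
$$
Let $y_l$ have $l$-th coordinate $3$, and all other coordinates $-1$ of class $l$. Condition (c) is immediate.

Let $x\in E$ have smallest coordinate $x_i=-s$, of class $l$. Then $x_l\le3s$, so $\varphi_{il}(x)\ge0$. Equality forces $\rho x=s\rho y_l$. This proves (b).

If some coordinate of $x$ vanishes, we claim that
$$N(x)>s. \tag{7}$$
Indeed, now $x_l\le2s$, so $\varphi_{il}(x)\ge s$. Equality forces $(x_i,x_j,x_k,x_l)=(-s,-s,0,2s)$ for a suitable choice of $j,k$. If $x_j$ has class $l$, then $N(x)\ge\psi_{kl}(x)=6s/5$. If it has another class $l'$, then $N(x)\ge\varphi_{jl'}(x)\ge3s$. This proves (7).

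We now check (a). On the boundary of the domain of $\varphi_{il}$ we have $x_i=0$. Thus $\varphi_{il}(x)=-x_l<N(x)$ by (7).

On the boundary of the domain of $\psi_{kl}$, we may assume that $x_i=0$ and $x_j=-a\le0$, where $x_j$ has class $l$ if $a>0$. Put $b=-x_l$. Then $x_k=a+b$ and $\psi_{kl}(x)=\frac35(3a+2b)$. We have two lower bounds:

- $N(x)\ge3a+b$. Use $\varphi_{jl}$ if $a>0$, and (7) if $a=0$.
- $N(x)\ge2b-a$. If $b>0$, use the rule $\varphi_{ll'}$, where $l'$ is the class of $x_l$. If $b\le0$, use $N(x)\ge0$.

Combining them with weights $8/11$ and $3/11$ gives $N(x)\ge\frac7{11}(3a+2b)$. Since $N(x)>0$ and $\frac7{11}>\frac35$, condition (a) follows. Hence Proposition 2 applies here too.

### Proof of Theorem A

Choose a simplex $\tau$ of $B$, possibly empty, whose link $L$ is one of the buildings treated in Section 4 or just above. Proposition 2 and Lemma 1 give a closed convex subset $C\subset L$, of dimension two or three respectively, with $\operatorname{diam}C<\pi$ and $\operatorname{rad}C>\pi/2$.

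Choose a simplex opposite $\tau$. The union of the apartments containing both simplices is a closed convex subset of $B$. It is isometric to a spherical join $S*L$, where $S$ is a sphere, empty if $\tau$ is empty [KL1, §3]. Thus $C$ is a closed convex subset of $B$.

The join $S*C$ is closed, convex and top-dimensional. It is not a subbuilding, because the points of $C$ have no antipodes in it. Consider the retraction of $B$ centred at the chamber that contains $\tau$ and corresponds to the chosen chamber of $L$. On $S*L$ it is the join of the identity with the retraction of $L$. So the image of $S*C$ positively spans the apartment, and Lemma 1 gives the last assertion. ∎

Kempf's method [Ke] produces a canonical point by maximizing a concave homogeneous function on the unit sphere. It was developed for the centre conjecture in [BMR] and [R2]. The link between the next statement and the circumradius was observed in [R2].

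**Corollary 3.** *Let $K$ be the cone over a set $C$ from Theorem A. Every concave, positively homogeneous function $F:K\to[0,\infty)$ that is bounded on $C$ vanishes identically, although $K$ contains no line.*

*Proof.* There is $\theta\in(0,1)$ such that each $x\in C$ has some $y\in C$ with $\langle x,y\rangle\le-\theta$. Then
$$F(x)\le F(x+\theta y)\le\sqrt{1-\theta^2}\,\sup_CF .$$
Hence $\sup_CF=0$. There is no line in $K$ because $\operatorname{diam}C<\pi$. ∎

## 6. Subcomplexes in types $B_n$ and $D_n$

We prove Theorem B(1). A building of type $D_n$ has a subdivision that is a non-thick building of type $B_n$. So we may assume that $B$ is the flag complex of a polar space of rank $n$ [Ti, Chapter 7].

### Singular subspaces

The vertices of $B$ are the nonzero singular subspaces. We normalize dimension so that points of the polar space have dimension one. In an apartment $\mathbb R^n$ of $X$, a singular subspace $U$ is represented by a vector $e_U\in\{0,\pm1\}^n$ with $\dim U$ nonzero entries. Put
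$$\operatorname{rk}(U,V)=\dim U-\dim(U\cap V^\perp).$$
The following facts can be checked in an apartment. We have $\operatorname{rk}(U,V)=\operatorname{rk}(V,U)$ and
$$\langle e_U,e_V\rangle=\dim(U\cap V)-\operatorname{rk}(U,V). \tag{8}$$
The map $Y\mapsto V\cap Y^\perp$ is an order-reversing bijection of intervals
$$[U\cap V^\perp,\,U]\longrightarrow[V\cap U^\perp,\,V], \tag{9}$$
with inverse $Z\mapsto U\cap Z^\perp$.

Let $\mathcal L$ consist of $0$ and the vertices of $C$. Suppose that $U,V\in\mathcal L$. Then $U\cap V$ and $U\cap V^\perp$ belong to $\mathcal L$, and so does $U+V$ if $U\perp V$. Indeed, each is zero or is a vertex of the cell containing $e_U+\varepsilon e_V$ for small $\varepsilon>0$.

From now on, all subspaces and intervals are taken in $\mathcal L$. Each interval is a modular lattice of finite length, and (9) remains valid.

By (1), it suffices to show that $C$ is a subbuilding, or that its cone contains a vector $c\neq0$ with $\langle c,e_V\rangle\ge0$ for all $V\in\mathcal L$.

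### A symmetric operator

Let $J(U)$ be the *radical* of $U$: the intersection of the maximal proper elements of $[0,U]$, with $J(0)=0$. We recall three standard facts about modular lattices of finite length.

- The interval $[Y,U]$ is complemented if and only if $J(U)\subset Y$.
- The operator $J$ preserves inclusions.
- We have $J^k(U)\subset Y$ if and only if $[Y,U]$ has a chain from bottom to top with at most $k$ steps, each a complemented interval.

The last condition is invariant under reversal of the order. So (9) gives, for every $k$,
$$J^k(U)\perp V\iff J^k(V)\perp U. \tag{10}$$
Let $k\ge0$ be maximal such that $J^k(U)\ne0$ for some $U$.

### The case $k=0$

Here all intervals are complemented. If some nonzero $Y$ is perpendicular to every element of $\mathcal L$, then $c=e_Y$ works, by (8). Assume that there is no such $Y$. We show that every vertex $U$ of $C$ has an opposite in $C$. This implies that $C$ is a subbuilding [Se, §2.2].

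Choose $V$ such that $Y=U\cap V^\perp$ is minimal. Replacing $V$ by a complement of $V\cap U^\perp$ in $V$, we may assume that $V\cap U^\perp=0$. If $Y=0$, then $V$ is opposite $U$.

Suppose that $Y\ne0$. Every element of $\mathcal L$ is a sum of minimal nonzero elements, so some minimal nonzero $Z$ is not perpendicular to $Y$. Then $Z\cap Y^\perp=0$, so $\operatorname{rk}(Y,Z)=\dim Z=\operatorname{rk}(U,Z)$. Hence $U=Y+U_0$, where $U_0=U\cap Z^\perp$.

Put $S=U_0+Z$ and $Z'=S\cap V^\perp$. Since $V\cap U_0^\perp=V\cap U^\perp=0$, the same rank argument gives $S=U_0+Z'$. Now $Y$ is perpendicular to $U_0$ but not to $S$. So $Y$ is not perpendicular to $Z'$. Thus $V+Z'$ contradicts the choice of $V$.

### The case $k\ge1$

Write $R=J^k$. By the maximality of $k$, we have $R(R(U))=0$. Applying (10) to $R(U)$ and $V$ shows that $R(U)\perp R(V)$ for all $U,V$. Hence
$$P=\sum_{U\in\mathcal L}R(U)$$
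is a nonzero element of $\mathcal L$. Define
$$a(U)=\operatorname{rk}(U,P),\qquad b(U)=\dim R(U).$$
By (10), $b(U)=0$ implies $a(U)=0$.

We build a filtration of $P$ in the manner of a Harder–Narasimhan filtration. For $t>1$, call $U$ *$t$-strong* if
$$a(U)-t\,b(U)\ge a(U')-t\,b(U')\qquad\text{for all }U'\subset U .$$
Let $W_t$ be the sum of the spaces $R(U)$ over all $t$-strong $U$. For $0<t\le1$, put $W_t=P$. The spaces $W_t$ decrease with $t$ and vanish for $t>n$. They therefore form a flag in $\mathcal L$, and
$$c=\int_0^\infty e_{W_t}\,dt$$
is a nonzero vector in the cone over $C$.

**Lemma 4.** *For every $V\in\mathcal L$ and every $t>1$,*
$$t\operatorname{rk}(V,W_t)\le b(V)-b(V\cap W_t^\perp).$$

*Proof.* Let $U$ be $t$-strong. Put $U'=U\cap R(V)^\perp$ and $V'=V\cap R(U)^\perp$. By (10), $R(U')\subset R(U)\cap V^\perp$. Therefore
$$\dim V-\dim V'=\operatorname{rk}(R(U),V)\le b(U)-b(U').$$
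Symmetrically, $\dim U-\dim U'\le b(V)-b(V')$.

Since $U\cap P^\perp\subset U'$, we have $a(U)-a(U')=\dim U-\dim U'$. As $U$ is $t$-strong, it follows that
$$t(\dim V-\dim V')\le t\bigl(b(U)-b(U')\bigr)\le\dim U-\dim U'\le b(V)-b(V').$$
Write $W_t=R(U_1)+\dots+R(U_j)$ with each $U_i$ $t$-strong. Apply this inequality successively with $U_1,\dots,U_j$, replacing $V$ by $V'$ each time, and add the results. ∎

Fix $V\in\mathcal L$. For $t>1$, the space $V\cap W_t^\perp$ increases with $t$. Choose $1=t_0<t_1<\dots<t_q<t_{q+1}=\infty$ such that it has a constant value $V_i$ on each interval $(t_i,t_{i+1})$. Then $V_q=V$. Put $d_i=\dim V_i-\dim V_{i-1}$.

Apply Lemma 4 to $V_i$ and let $t\uparrow t_i$. This gives $t_id_i\le b(V_i)-b(V_{i-1})$. Since $a(V)=a(V_0)+\sum d_i$, we obtain
$$\int_0^\infty\operatorname{rk}(V,W_t)\,dt=a(V_0)+\sum_{i=1}^qt_id_i\le b(V)+a(V_0)-b(V_0). \tag{11}$$

Next consider the continuous piecewise linear function
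$$\phi(t)=\max_{U\subset V}\bigl(a(U)-t\,b(U)\bigr).$$
It vanishes for $t>n$. For $t>1$, any maximizer $U$ is $t$-strong, so $R(U)\subset V\cap W_t$. Wherever $\phi$ is differentiable, we therefore have $-\phi'(t)=b(U)\le\dim(V\cap W_t)$. Also $R(V)\subset V\cap P$. Hence
$$\int_0^\infty\dim(V\cap W_t)\,dt\ge b(V)+\phi(1)\ge b(V)+a(V_0)-b(V_0). \tag{12}$$
By (8), (11) and (12), $\langle c,e_V\rangle\ge0$. This proves Theorem B(1). ∎

## 7. Top-dimensional subcomplexes in simply laced types

We prove Theorem B(2). As in [R2], we use the distance to the boundary within an apartment. The new point is that a lower bound for this distance can be carried along a gallery.

In each apartment, normalize the roots by $\langle\alpha,\alpha\rangle=2$, and regard them also as linear forms. Non-proportional roots have inner product $0$ or $\pm1$.

**Lemma 5.** *For distinct roots $\beta,\gamma$, there is a vector $z$ with $\gamma(z)=-1$, with $\beta(z)\ge0$, and with $\alpha(z)\ge-1$ for every root $\alpha$.*

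*Proof.* If $\langle\beta,\gamma\rangle\le0$, take $z=-\gamma/2$. Otherwise $\langle\beta,\gamma\rangle=1$, and $\gamma'=\gamma-\beta$ is a root. Take $z=-(\gamma+\gamma')/3$. Then $\gamma(z)=-1$ and $\beta(z)=0$. Finally, $\langle\alpha,\gamma+\gamma'\rangle\le3$ for every root $\alpha$, because $\gamma\neq\gamma'$. ∎

Let $K$ be the cone over $C$. If $K$ contains an apartment, then every point of $C$ has an antipode in $C$, so $C$ is a subbuilding. Assume that it does not.

For an apartment $A$ containing a chamber of $K$, let $\Psi_A$ be the set of roots that are nonnegative on $K\cap A$. This set is nonempty, and
$$K\cap A=\{x\in A:\alpha(x)\ge0\text{ for all }\alpha\in\Psi_A\}.$$
Put $D_A(x)=\min_{\alpha\in\Psi_A}\alpha(x)$.

Up to isometry there are only finitely many pairs $(A,K\cap A)$. So we can choose an apartment $A_0$ and a unit vector $c\in K\cap A_0$ such that $d=D_{A_0}(c)$ is maximal. Then $d>0$, and
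$$D_A(x)\le d\,|x|\qquad\text{for all such $A$ and all }x\in K\cap A. \tag{13}$$

Let $y\in K$. Choose a chamber $\sigma_0\subset K\cap A_0$ containing $c$. By convexity, there is a minimal gallery $\sigma_0,\dots,\sigma_q$ in $K$ with $y\in\sigma_q$. We construct inductively apartments $A_i\supset\sigma_0\cup\sigma_i$ with $D_{A_i}(c)\ge d$.

Given $A_i$, let $H=\{\beta\ge0\}\subset A_i$ be the half-apartment that contains $\sigma_i$ and whose wall contains the panel $\sigma_i\cap\sigma_{i+1}$. Since the gallery is minimal, $H$ contains $\sigma_0$. Let $A_{i+1}$ be an apartment containing $H\cup\sigma_{i+1}$. Identify the roots of $A_i$ and $A_{i+1}$ by the isometry fixing $H$.

Let $\gamma\in\Psi_{A_{i+1}}$. Then $\gamma\ne\beta$, because $\sigma_{i+1}\subset K$. Take $z\in A_i$ as in Lemma 5. Since $D_{A_i}(c)\ge d$, the point $c+dz$ lies in $K\cap A_i$. It also lies in $H$, and hence in $K\cap A_{i+1}$. Therefore
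$$0\le\gamma(c+dz)=\gamma(c)-d .$$
This proves $D_{A_{i+1}}(c)\ge d$ and completes the induction.

The apartment $A_q$ contains $c$ and $y$, and every root in $\Psi_{A_q}$ is nonnegative on $y$. Thus $D_{A_q}(c+ty)\ge d$ for all $t>0$. By (13), $|c+ty|\ge1$ for all $t>0$, so $\langle c,y\rangle\ge0$. Hence $C$ lies in the closed ball of radius $\pi/2$ about $c$. ∎

Among thick irreducible buildings, the subcomplex version of the Question remains open in type $F_4$, and for subcomplexes of positive codimension in types $E_6,E_7,E_8$.
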